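\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}

\title{Optimal change-set detection in Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian random field of smoothness $\nu$ is sampled on a fine grid in $[0,1]^d$, $d\ge2$, possibly with measurement error. Its mean may jump across the boundary of an unknown set. We determine the smallest detectable jump. If $h$ is the effective resolution of the data and the boundary has H\"older smoothness $\gamma\ge1$, the minimax rate is $h^{\nu+(d-1)(1-1/\gamma)/2}$ for $\gamma>2(d-1)/d$ and $h^{\nu+(d-2)/4}$ for $\gamma<2(d-1)/d$. Our upper and lower bounds agree up to constants, except at the critical exponent, where they agree up to a logarithmic factor. One polynomial-time test attains the upper bounds without estimating the covariance or knowing $\gamma$, and its level is controlled in finite samples under every stationary Gaussian field. We also obtain the rate for convex sets. Above the critical exponent, multiplying the jump by a constant takes the set from undetectable to recoverable at nearly full resolution.
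\end{abstract}

\section{Introduction}

Spatial data often show abrupt changes along curves or surfaces, such as the border between two soil types \cite{GAB}. A standard model for such data is a Gaussian process observed densely in a bounded region, which is the setting of fixed domain asymptotics \cite{Stein}. We study the problem of deciding whether the mean of the process is shifted on some unknown set. The observations are
\begin{equation}\label{model}
X(x)=b\,\one_\Omega(x)+G(x)+\tau\xi(x),\qquad x\in\cc D_n=\{1/n,2/n,\dots,1\}^d .
\end{equation}
Here $\Omega$ is the \emph{change-set}, $b$ is the jump, and $G$ is a centered stationary Gaussian field of smoothness $\nu$. The $\xi(x)$ are standard normal variables, independent of each other and of $G$, and $\tau\ge0$ is the size of the measurement error (the nugget).

Keshavarz, Scott and Nguyen \cite{KSN} treated the case $d=1$, $\tau=0$. They showed that a likelihood ratio test detects jumps of order $n^{-\nu}\sqrt{\log n}$, and they proved a lower bound of order $n^{-\nu}$ when $\nu+1/2$ is an integer. They left the minimax theory of change-sets in higher dimensions as an open problem, and predicted that the geometry of the set would enter the answer. We solve this problem for H\"older and convex boundaries. The prediction turns out to be right above a critical smoothness of the boundary. Below it, the rate does not depend on the geometry.

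\paragraph{Previous works.}
Detection of a set in independent noise is well understood. Arias-Castro, Cand\`es and Durand \cite{ACD} showed that the shape of a thick cluster does not affect the detection rate, because the evidence comes from its volume. For thin bands around $C^2$ curves they found the rate up to a logarithmic factor. Boundary estimation in independent noise is the subject of \cite{KT,MT}. For dependent data, sharp results on bump detection in time series are given in \cite{EMPW}. Procedures for spatial change-sets under weak dependence appear in \cite{CZY,WZ}, and \cite{GAB} tests for zones of abrupt change using kriged gradients. None of these works gives a minimax detection rate for \eqref{model}. In that model the volume of $\Omega$ carries almost no evidence, since a smooth version of $b\one_\Omega$ with small $b$ is hidden by $G$. The evidence lies on the boundary.

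Several of our tools have well-known ancestors. Higher-order differences are standard in fixed domain inference \cite{Loh}. Searching along chains of polynomial pieces is due to \cite{ADH,AEL}. Chi-square tests and the second moment method are classical \cite{IS}. The use of multiscale random curves as priors comes from \cite{ACHZ,ACD}, building on the unpredictable paths of \cite{BPP,HM}. Those lower bounds count the intersections of two independent curves. When $d\ge3$, counting intersections of surfaces is too crude near and below the critical exponent, and our proof rests on cancellation in the overlap instead.

\paragraph{Overview of main results.}
Put
\begin{equation}\label{defs}
k=d-1,\qquad s=\nu+\frac d2,\qquad \gamma_c=\frac{2k}{d},\qquad h=\max\Big\{\frac1n,\ \Big(\frac{\tau^2}{n^d}\Big)^{1/(2s)}\Big\}.
\end{equation}
The \emph{effective resolution} $h$ equals $1/n$ when $\tau\le n^{-\nu}$. Otherwise it is the scale at which the local fluctuations of $G$ match the averaged measurement error. Define
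\begin{equation}\label{rate}
\psi_\gamma(h)=\begin{cases}h^{\nu+\frac k2(1-\frac1\gamma)},&\gamma\ge\gamma_c,\\[2pt] h^{\nu+\frac{d-2}4},&1\le\gamma\le\gamma_c.\end{cases}
\end{equation}
\begin{enumerate}[leftmargin=*]
\item For all $d\ge2$, $\nu>0$ and $\gamma\ne\gamma_c$, the minimax rate for boundaries of smoothness $\gamma\ge1$ is $\psi_\gamma(h)$, with no logarithmic factor. Convex sets have the rate $\psi_2(h)$. When $d\ge3$ and there is no nugget, sets with no boundary regularity at all have the rate $\psi_1(h)$. See Corollary \ref{cor:main}.
\item A single polynomial-time test attains $\psi_\gamma(h)$ for all $\gamma$ in any given bounded range. It compares different parts of the domain with each other, and it has the prescribed level under every stationary Gaussian field. See Theorems \ref{thm:level} and \ref{thm:power}.
\item For $\gamma>\gamma_c$, the error in estimating $\Omega$ falls from a constant to $h$, up to a logarithm, as $b$ passes from $c\psi_\gamma(h)$ to $C\psi_\gamma(h)$. See Theorem \ref{thm:loc}.
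\end{enumerate}

\paragraph{Structure of the paper.}
Section \ref{sec:form} formulates the problem and defines the test. Section \ref{sec:upper} gives its level and detection rate, and Section \ref{sec:lower} gives the lower bound. Section \ref{sec:loc} concerns localization, and Section \ref{sec:disc} lists what remains open. The proofs are in Appendix \ref{app:proofs} and the auxiliary results are in Appendix \ref{app:aux}.

\paragraph{Notation.}
Cubes are axis-parallel, and $e_1,e_2,\dots$ are the coordinate vectors. For $\gamma\ge1$, $\|g\|_\gamma$ is the maximum of the sup norms of the derivatives of $g$ of order at most $\lceil\gamma\rceil-1$ and of the H\"older constants, with exponent $\gamma-\lceil\gamma\rceil+1$, of those of top order. Positive constants $c,C,h_0$ may change from line to line. They may depend on the fixed parameters of the model, class and test, but not on $n,\tau,b$ or $\Omega$. We write $a\asymp a'$ if $ca\le a'\le Ca$. The law of the data is $\PP_{\Omega,b}$, or $\PP_0$ when $b=0$.

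\section{Problem formulation and detection algorithm}\label{sec:form}

\subsection{Gaussian field model and classes of change-sets}

\begin{assu}\label{assu}
The covariance of $G$ is $\int e^{\mathrm i\omega\cdot(x-y)}\hat K(\omega)\,d\omega$, where for some $\nu>0$ and $C_K\ge1$,
\[
C_K^{-1}\le \hat K(\omega)(1+|\omega|^2)^{s}\le C_K\qquad\text{for all }\omega\in\R^d.
\]
\end{assu}

This covers the Mat\'ern class with any smoothness, range and geometric anisotropy. No regularity of $\hat K$ is required.

Fix $r\in(0,1/6]$ and $R\ge1$. Let $\cc H_\gamma$ be the class of $R$-Lipschitz functions $g$ on $\R^k$ with $\|g\|_\gamma\le R$. We consider three classes of sets.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Sets with a smooth piece of boundary.} A set $\Omega$ belongs to $\cc S_\gamma$ if there are a cube $Q_0\subset[0,1]^d$ of side $r$ and a function $g\in\cc H_\gamma$ whose graph, in some coordinate direction, passes through the center of $Q_0$, such that $\Omega\cap Q_0$ is the part of $Q_0$ on one side of the graph. Nothing is assumed on the graph itself or outside $Q_0$.
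\item \emph{Convex sets.} The class $\cc V$ consists of the convex subsets of $[r,1-r]^d$ that contain a ball of radius $r$.
\item \emph{Arbitrary sets.} A set $\Omega\subset[0,1]^d$ belongs to $\cc A$ if both $\Omega$ and $[0,1]^d\setminus\Omega$ contain a cube of side $r$.
\end{enumerate}

\begin{defn}
Fix $\delta\in(0,1)$. The risk of a test $T\in\{0,1\}$ over a class $\cc C$, and the smallest detectable jump, are
\[
\varphi(T;\cc C,b)=\PP_0(T=1)+\sup_{\Omega\in\cc C,\ |b'|\ge b}\PP_{\Omega,b'}(T=0),\qquad b^*(\cc C)=\inf\big\{b>0:\inf_T\varphi(T;\cc C,b)\le\delta\big\}.
\]
The tests in the last infimum may depend on $\hat K$, $\tau$ and $\cc C$.
\end{defn}

\subsection{Detection procedure}\label{sec:test}

The test takes three positive integers: an averaging width $q$, an order of differencing $M$, and a polynomial degree $D$. Set
\[
\bar h=q/n,\qquad H=\big\lceil4\big(2+R\sqrt d+2^D(D+1)^k\big)\big\rceil,\qquad N=\lceil20dR/r\rceil,\qquad m=\Big\lfloor\frac{\lfloor n/q\rfloor-MH}{N}\Big\rfloor,
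\]
and assume $m\ge2$.

\emph{Filtering.} For $z\in\Z^d$, let $\bar X(z)$ be the average of $X$ over the grid points of the \emph{cell} $\bar h(z+(0,1]^d)$. Put
\begin{equation}\label{filter}
W_i(z)=\sum_{l=0}^M(-1)^l\binom Ml\bar X(z+lHe_i),\qquad 1\le i\le d.
\end{equation}
The \emph{tiles} are $B_u=mu+\{0,\dots,m-1\}^d$ for $u\in\cc U=\{0,\dots,N-1\}^d$. The variable $W_i(z)$ is computable for every $z$ in a tile.

\emph{Scan statistic.} Let $L\le m$ be a power of two. A \emph{chain} at scale $L$ is a sequence $(p_l)_{0\le l<\lfloor m/L\rfloor}$ of polynomials in $k$ variables, of degree at most $D$ and with integer coefficients, such that
\[
|p_l|\le2Nm\quad\text{and}\quad|p_{l+1}-p_l(\cdot+e_1)|\le H\qquad\text{on }[0,1]^k.
\]
Its \emph{template} in direction $d$ consists of those points
\[
\big(y,\lfloor p_l(y/L-le_1)\rfloor\big),\qquad y\in lLe_1+\{0,\dots,L-1\}^k,\quad 0\le l<\lfloor m/L\rfloor,
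\]
that lie in $B_0$. Templates in direction $i$ are obtained by exchanging coordinates $i$ and $d$. Define
\begin{equation}\label{scan}
T_u=\max_{i,L,\mathsf t}\ \frac{\big(\sum_{z\in\mathsf t}W_i(mu+z)\big)^2}{mL^{k-1}(m/L+\log m)},
\end{equation}
where $\mathsf t$ ranges over the templates at scale $L$ in direction $i$.

\emph{Quadratic statistics.} Define $S_u=\sum_{i=1}^d\sum_{z\in B_u}W_i(z)^2$, and $V_{u,i}=|S_{u+e_i}-S_u|$ whenever $u,u+e_i\in\cc U$.

\begin{defn}
Let $\Theta=(8(d+1)N^d/\delta)^4$. The \emph{ratio test} $\widehat T$ equals $1$ if and only if
\[
\max_uT_u>\Theta\min_uT_u,\qquad\text{or}\qquad\max_uV_{u,i}>\Theta\min_uV_{u,i}\ \text{ for some }i.
\]
\end{defn}

There are $m^{O(1)}$ admissible polynomials, and the sum in \eqref{scan} is additive along the chain. Hence $T_u$ is found from longest and shortest paths in a layered graph, and $\widehat T$ is computable in time polynomial in $n$.

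\section{Detection rate of the ratio test}\label{sec:upper}

The level of the test requires no condition on the covariance.

\begin{thm}\label{thm:level}
Suppose that $X$ is the sum of a polynomial of degree less than $M$ and any centered stationary Gaussian field on $n^{-1}\Z^d$. Then $\PP(\widehat T=1)\le\delta/2$.
\end{thm}

\begin{thm}\label{thm:power}
Suppose that the upper bound in Assumption \ref{assu} holds, $M\ge s$ and $q\asymp nh$. There are $C$ and $h_0$ such that the following statements hold for $h\le h_0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $1\le\gamma\le D+1$ and $b\ge C\psi_\gamma(h)$, then $\varphi(\widehat T;\cc S_\gamma,b)\le\delta$.
\item If $\tau\le n^{-\nu}$, $q=1$ and $b\ge Cn^{-\nu-(d-2)/4}$, then $\varphi(\widehat T;\cc A,b)\le\delta$.
\item If $b\ge C\psi_2(h)$, then a version of $\widehat T$ with a different family of templates has risk at most $\delta$ over $\cc V$.
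\end{enumerate}
\end{thm}

See Appendix \ref{app:upper} for the proofs. We make no claim about the running time of the test in (c).

\begin{rem}
Without a nugget one takes $q=1$. The test then uses no information on $G$ other than the bound $\nu\le M-d/2$, and no information on $\gamma$ other than $\gamma\le D+1$. With a nugget, $q$ must be within a constant factor of $nh$ for the test to have optimal power. The level is valid for every $q$.
\end{rem}

\begin{rem}
The two branches of \eqref{rate} have an informal explanation. The boundary meets about $h^{-k}$ cells. After filtering, each has squared signal-to-noise ratio $b^2h^{-2\nu}$, so the total energy is $b^2h^{-2\nu-k}$. A scan succeeds when this exceeds the entropy $h^{-k/\gamma}$ of the boundaries. A chi-square test succeeds when it exceeds $h^{-d/2}$, the square root of the number of cells. The two thresholds cross at $\gamma_c$. The next section shows that no other test improves on both by more than a constant factor, except possibly at $\gamma_c$.
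\end{rem}

\section{Minimax lower bound on detection rate}\label{sec:lower}

The lower bound already holds in a small neighborhood of any smooth set. Let $\rho\in C^\infty(\R^d)$ equal $1$ outside a compact set, with $\nabla\rho\ne0$ on $\{\rho=0\}$. For $\kappa>0$ put
\[
\cc P_\gamma(\rho,\kappa)=\big\{\{x\in[0,1]^d:\rho(x)+g(x)\le0\}\ :\ g:\R^d\to\R,\ \|g\|_\gamma\le\kappa\big\}.
\]
Set $\cc L_\gamma=1$ for $\gamma\ne\gamma_c$. For $\gamma=\gamma_c$, set $\cc L_\gamma=(\log\frac1h)^{1/4}$ if $d\ge3$ and $\cc L_\gamma=(\log\frac1h)^{3/4}$ if $d=2$.

\begin{thm}\label{thm:lower}
Suppose that the lower bound in Assumption \ref{assu} holds. Let $\gamma\ge1$ and $\kappa,\varepsilon>0$. There are $c$ and $h_0$ such that for $h\le h_0$ some prior $\Pi$ on $\cc P_\gamma(\rho,\kappa)$ satisfies
\[
\mathrm{TV}\Big(\PP_0,\int\PP_{\Omega,b}\,\Pi(d\Omega)\Big)\le\varepsilon\qquad\text{whenever }|b|\le c\,\psi_\gamma(h)/\cc L_\gamma .
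\]
For such $b>0$, every test has risk at least $1-\varepsilon$ over $\cc P_\gamma(\rho,\kappa)$.
\end{thm}

See Appendix \ref{app:lower} for the proof. Together, the two bounds give the main result of the paper.

\begin{cor}\label{cor:main}
Let Assumption \ref{assu} hold, and let $h$ be sufficiently small.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $\gamma\ge1$ we have $c\,\psi_\gamma(h)/\cc L_\gamma\le b^*(\cc S_\gamma)\le C\psi_\gamma(h)$. In particular $b^*(\cc S_\gamma)\asymp\psi_\gamma(h)$ for $\gamma\ne\gamma_c$.
\item $b^*(\cc V)\asymp h^{\nu+(d-1)/4}$.
\item Let $\tau\le n^{-\nu}$. If $d\ge3$, then $b^*(\cc A)\asymp n^{-\nu-(d-2)/4}$. If $d=2$, then $cn^{-\nu}(\log n)^{-3/4}\le b^*(\cc A)\le Cn^{-\nu}$.
\end{enumerate}
\end{cor}

\begin{rem}
In the plane without a nugget, $C^2$ boundaries and convex sets have the rate $n^{-\nu-1/4}$. With a fixed nugget the rate becomes $n^{-(\nu+1/4)/(\nu+1)}$. In three dimensions $\gamma_c=4/3$. Without a nugget, a $C^2$ boundary then gives $n^{-\nu-1/2}$, while a boundary of any smoothness below $4/3$ gives $n^{-\nu-1/4}$, the same rate as an arbitrary set.
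\end{rem}

\section{Localization of the change-set}\label{sec:loc}

Let $\cc B_\gamma$ be the class of boundary fragments $\{x\in[0,1]^d:x_d\le g(x_1,\dots,x_k)\}$ with $g\in\cc H_\gamma$ and $1/4\le g\le3/4$.

\begin{thm}\label{thm:loc}
Let Assumption \ref{assu} hold, and let $\gamma>\gamma_c$ and $\varepsilon>0$. There are $c,C,h_0$ such that the following statements hold for $h\le h_0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $|b|\le c\psi_\gamma(h)$, then every estimator satisfies $\sup_{\Omega\in\cc B_\gamma}\PP_{\Omega,b}\big(\vol(\widehat\Omega\triangle\Omega)\ge1/12\big)\ge1/2-\varepsilon$.
\item There is an estimator $\widehat g$ such that, for all $\Omega\in\cc B_\gamma$ and $|b|\ge C\psi_\gamma(h)$, with probability at least $1-h$,
\[
\sup_{[0,1]^k}|\widehat g-g|\le Ch\,(\log\tfrac1h)^{\gamma/k}.
\]
\end{enumerate}
\end{thm}

See Appendix \ref{app:loc} for the proof. In independent noise, a weaker jump can be compensated by averaging over a wider strip, and the error degrades gradually. Here the noise $G$ grows with the scale, so a coarse picture of a smooth boundary is no easier to obtain than a fine one.

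\section{Discussion}\label{sec:disc}

We close with the questions that our results leave open.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item At $\gamma=\gamma_c$ the bounds differ by $\cc L_\gamma$. In the plane this case includes Lipschitz boundaries, and the same gap appears for arbitrary sets.
\item We have determined rates and not constants. In particular, the threshold $\Theta$ is very conservative, because it is valid for all stationary Gaussian fields.
\item We have not treated a data-driven choice of $q$, irregular designs, or localization for $\gamma\le\gamma_c$.
\end{enumerate}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section \ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The filter \eqref{filter} annihilates the polynomial, so $(W_1,\dots,W_d)$ is centered, Gaussian and stationary in $z$. Each of the $d+1$ families $(T_u)_u$ and $(V_{u,i})_u$ therefore consists of at most $N^d$ identically distributed variables. Each variable is a maximum of absolute values of quadratic forms in a centered Gaussian vector. By Lemma \ref{lem:ratio}, the rejection probability is at most $4(d+1)N^d\Theta^{-1/4}=\delta/2$.
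\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
By Theorem \ref{thm:level}, it suffices to bound the probability of a miss by $\delta/2$. Write $W_i=b\zeta_i+W_i^0$, where $\zeta_i$ is the filter applied to $\one_\Omega$ and $W_i^0$ is the noise part. Note that $m\asymp1/h$, that $m\bar h\le1/N$, and that $m\bar h\to1/N$ as $h\to0$. Call a tile \emph{clean} if all the $\zeta_i$ vanish on it.

\emph{Step 1: geometry.} Let $\Omega\in\cc S_\gamma$, and assume that the graph is in direction $d$. Let $x^0$ be the center of $Q_0$. Over the horizontal cube of side $r/(4R\sqrt d)$ centered at $(x^0_1,\dots,x^0_k)$, the graph stays within $r/8$ of the height $x^0_d$. So $Q_0$ contains a cube of side $r/(4R\sqrt d)\ge5/N$ on which $\one_\Omega$ is constant. The same is true of $[0,1]^d$ when $\Omega\in\cc A$. In both cases, for small $h$, there is a $2\times\dots\times2$ array of clean tiles.

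Return to $\Omega\in\cc S_\gamma$ and put $\tilde g(y)=g(\bar hy)/\bar h$. Say that $z=(y,z_d)$ \emph{straddles} if
\[
|z_d+H/2-\tilde g(y)|\le H/4 .
\]
Since $H/4>1+R\sqrt k$, the cell $z$ then lies strictly below the graph, and the cells $z+lHe_d$ with $l\ge1$ lie strictly above it. Provided these cells are in $Q_0$, it follows that $\zeta_d(z)=\pm1$, with a sign that does not depend on $z$.

Consider the vertical stack of $N$ tiles whose base contains $(x_1^0,\dots,x_k^0)$. Over this base the graph is within $r/20$ of the height $x_d^0$. For small $h$, every straddling point over the base therefore belongs to the stack, and all cells used by the filter at that point lie in $Q_0$.

\emph{Step 2: the quadratic statistics.} Let $\cc E_u=\sum_i\sum_{z\in B_u}\zeta_i(z)^2$ and $\cc E=\max_u\cc E_u$. We claim that $\cc E\ge cm^k$. For $\Omega\in\cc S_\gamma$, each of the $m^k$ columns of the stack contains a straddling point, so $\cc E\ge m^k/N$.

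For $\Omega\in\cc A$ and $q=1$, consider the subgrid $\Gamma=\{0,\dots,Nm-1\}^d\cap H\Z^d$. Two independent uniform points of $\Gamma$ give different values of $\one_\Omega$ with probability at least $c$. Join them by changing one coordinate at a time. The $i$th move runs along a uniformly distributed line of $\Gamma$ in direction $i$. Hence, for some $i$, the indicator is nonconstant on at least $cm^k$ such lines. If $\zeta_i$ vanished on one of them, the indicator would be a polynomial of degree less than $M$ there. The line has at least $2M$ points, so this polynomial would take one value $M$ times and be constant. As $\zeta_i$ is integer valued, the claim follows.

Since $\cc E_u=0$ on clean tiles, some adjacent pair satisfies $|\cc E_{u+e_i}-\cc E_u|\ge\cc E/(dN)$. By stationarity, $\E S_u-b^2\cc E_u$ does not depend on $u$. By Lemma \ref{lem:var}, the covariance matrix of $(W_i^0(z))_{i\le d,\,z\in B_u}$ has operator norm at most $Ch^{2\nu}$, and thus
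\[
\var S_u\le C\big(h^{4\nu}m^d+b^2h^{2\nu}\cc E_u\big).
\]
Put $\lambda=b^2\cc E/(h^{2\nu}m^{d/2})$. When $\lambda$ exceeds a large constant, Chebyshev's inequality shows that, with probability at least $1-\delta/2$, the pair above has $V_{u,i}\ge b^2\cc E/(2dN)$, while a clean pair in the same direction has $V_{u',i}\le Cb^2\cc E/\lambda$. The test then rejects. Since $\lambda\ge cb^2h^{-2\nu-(d-2)/2}$, this proves (b), and it proves (a) for $\gamma\le\gamma_c$.

\emph{Step 3: the scan.} Let $\gamma>\gamma_c$, so that $\gamma>1$. There are at most $m^C$ choices for the first polynomial of a chain and at most $C$ choices for each later one. So there are at most $\exp\{C(m/L+\log m)\}$ chains at scale $L$. A template has at most $mL^{k-1}$ points. By Lemma \ref{lem:var} and a union bound over chains, scales and directions, a fixed clean tile has $T_{u'}\le Ch^{2\nu}$ with probability at least $1-\delta/4$.

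Take $L\asymp h^{1/\gamma-1}$ with a small implied constant. Then $1\le L\le m$ and $m/L\ge\log m$ for small $h$. On a cube of side $2L$, the function $\tilde g$ differs from its Taylor polynomial of degree $\lceil\gamma\rceil-1$ by at most $C(L\bar h)^\gamma/\bar h\le1$. Let $y_0$ be the corner of the base of the stack. For each $l$, take the Taylor polynomial at $v=0$ of
\[
v\mapsto\tilde g(y_0+lLe_1+Lv)-H/2,\qquad v\in[0,2]^k,
\]
and round its coefficients to integers. The total error is at most $1+2^D(D+1)^k\le H/4-1$. After subtracting $mu_d$, these polynomials form a chain for each tile $B_u$ of the stack, and all points of the resulting translated templates straddle. Together these templates contain $\lfloor m/L\rfloor L^k$ points, so one of them has at least $mL^{k-1}/(2N)$ points. For that tile, Lemma \ref{lem:var} gives, with probability at least $1-\delta/4$,
\[
\sqrt{T_u}\ge c|b|L^{k/2}-Ch^\nu .
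\]
Hence $T_u>\Theta T_{u'}$ once $|b|\ge Ch^\nu L^{-k/2}\asymp\psi_\gamma(h)$. This completes the proof of (a).

\emph{Step 4: convex sets.} Let $\Omega\in\cc V$. Over the projection of an inscribed ball of radius $r$, the upper boundary of $\Omega$ is the graph of a concave function with values in $[0,1]$. This function is $(2/r)$-Lipschitz on the concentric ball of radius $r/2$. In the cube of side $r/\sqrt d$ centered at the boundary point above the center of the ball, $\Omega$ is the region under the graph. So Step 1 applies when the test is tuned with $(r/\sqrt d,2/r)$ in place of $(r,R)$.

By Bronshtein's theorem \cite{Bron}, a uniformly bounded, uniformly Lipschitz class of concave functions on $[0,1]^k$ has an $\epsilon$-net in the sup norm of size $\exp(C\epsilon^{-k/2})$. After rescaling, $\exp(Cm^{k/2})$ functions $f$ approximate, within $1$, all concave $(2/r)$-Lipschitz functions on $[0,m]^k$ that are bounded by $2Nm$. Use the templates
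\[
\{(y,\lfloor f(y)\rfloor-lm):y\in\{0,\dots,m-1\}^k\}\cap B_0,\qquad0\le l<N,
\]
and the denominator $m^{3k/2}$ in \eqref{scan}. The proof of Theorem \ref{thm:level} is unchanged. As in Step 3, a clean tile has $T_{u'}\le Ch^{2\nu}$, and some template has at least $m^k/N$ points, all straddling. So $\sqrt{T_u}\ge c|b|m^{k/4}-Ch^\nu$, which proves (c).
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}\label{app:lower}

We construct a prior that randomizes the position and tilt of the boundary at every scale. We then split the noise and the signal into components indexed by scale, and bound the overlap of two independent copies one component at a time.

\paragraph{The prior.}
Let $\cc Q_j$ be the set of half-open dyadic cubes of side $\ell_j=2^{-j}$ in $\R^d$. For $Q\in\cc Q_j$ with center $x_Q$, write $\bar x_Q=(x-x_Q)/\ell_j$, and let $2Q$ be the concentric half-open cube of twice the side. Fix $\phi\in C^\infty(\R^d)$ that equals $1$ on $[-\frac12,\frac12]^d$ and has compact support in $(-1,1)^d$. Let $\eta_Q\in\R^{d+1}$ be independent vectors with a common, fixed, compactly supported $C^\infty$ density. For $\alpha\in[1,s)$ and an integer $J\ge0$, to be chosen later, put
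\[
w_j=2^{\alpha(J-j)}h,\qquad g_j(x)=w_j\sum_{Q\in\cc Q_j}\langle\eta_Q,(1,\bar x_Q)\rangle\,\phi(\bar x_Q),\qquad g=\sum_{j=0}^Jg_j .
\]
The prior $\Pi$ is the law of $\{\rho+g\le0\}\cap[0,1]^d$. The term indexed by $Q$ is affine on $Q$ and vanishes outside $2Q$. Derivatives of $g_j$ of order $l$ are bounded by $C_lw_j\ell_j^{-l}$.

We need one geometric fact. There is $c_0\in(0,1/4)$ with the following property.
\begin{enumerate}[label=(S),leftmargin=*]
\item If $g$ is smooth, $\|g\|_1\le c_0$ and $t\le c_0$, then the part of $\{|\rho+g|\le t\}$ in any ball of radius $\varrho\ge t$ is covered by $C(\varrho/t)^k$ cubes of side $t$.
\end{enumerate}
Indeed, cover $\{\rho=0\}$ by finitely many open cubes, in each of which some partial derivative $\partial_i\rho$ stays away from zero. For small $c_0$ these cubes cover $\{|\rho|\le2c_0\}$, and $\partial_i(\rho+g)$ also stays away from zero. Within such a cube, every column of width $t$ in direction $i$ meets $\{|\rho+g|\le t\}$ in a set of diameter at most $Ct$. This gives (S). All the sets in (S) lie in the fixed compact set $\cc K=\{\rho\le2c_0\}$.

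We impose two conditions on $\alpha$ and $J$:
\begin{equation}\label{cond}
\sum_{j=0}^J\frac{w_j}{\ell_j}\le c_1,\qquad\qquad\Big(\frac{\ell_J}h\Big)^{2s}\ge(J+1)\,h^{1-d/2}.
\end{equation}
Here $c_1\le1$ is so small that the first condition implies $|g_j|\le\ell_j/4$ and $\sum_j\|g_j\|_1\le c_0$. It also implies $w_j\le\ell_j$.

\begin{lem}\label{lem:overlap}
Assume the first condition in \eqref{cond}. Let $h\le t\le c_0$, $\theta\ge0$ and $f=\rho+\sum_{j\le J:\,\ell_j\ge t}g_j$. Let $\varpi$ be a nonrandom signed measure on $\cc K$ that satisfies $|\varpi|(B)\le(\varrho/t)^k$ for every ball $B$ of radius $\varrho\ge t$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $a$ be a fixed bounded Borel function supported in $[-1,1]$, with $\int y^la(y)\,dy=0$ for $0\le l<d$. Then
\[
\Xi:=\theta\Big(\sum_{j=0}^J\Big(\frac{\ell_j}t\Big)^{2k}\Big(\frac t{w_j}\Big)^d\Big)^{1/2}\le c\qquad\text{implies}\qquad\E\exp\Big(\theta\int a(f/t)\,d\varpi\Big)\le e^{C\Xi}.
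\]
\item Similarly,
\[
\Xi':=\theta\sum_{j=0}^J\Big(\frac{\ell_j}t\Big)^{k}\frac t{w_j}\le c\qquad\text{implies}\qquad\E\exp\big(\theta|\varpi|\{|f|\le t\}\big)\le e^{C\Xi'}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $t>w_0$, both exponents are at most $C\theta t^{-k}$, and the terms with $j=0$ give the result. Otherwise let $J_0$ be the last level with $w_{J_0}\ge t$. Then $w_{J_0}<2^\alpha t$, and $f$ contains $g_0,\dots,g_{J_0}$. Condition on all levels beyond $J_0$; the bounds below are uniform in their values. Let $\cc F_j$ be generated by the $\eta_Q$ of levels at most $j$.

(a) Write $Z_B=\theta\int_Ba(f/t)\,d\varpi$ and $Z=Z_{\R^d}$. Fix $Q\in\cc Q_j$ with $j\le J_0$, and let $\E_Q$ denote integration over $\eta_Q$ alone. We first show that, for $x,y\in Q$,
\begin{equation}\label{twopoint}
\big|\E_Q\,a(f(x)/t)\,a(f(y)/t)\big|\le C\frac t{w_j}\min\Big\{1,\Big(\frac{\varrho_j}{|x-y|}\Big)^d\Big\},\qquad\varrho_j=\frac{t\ell_j}{w_j}\ge t.
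\end{equation}
Write $\eta_Q=(\eta_0,\dots,\eta_d)$ and $\zeta=\langle\eta_Q,(1,\bar x_Q)\rangle$. Then
\[
f(x)=c_x+w_j\zeta,\qquad f(y)=c_y+w_j\zeta+\frac{w_j}{\ell_j}\sum_{i=1}^d\eta_i(y_i-x_i),
\]
where $c_x$ and $c_y$ do not depend on $\eta_Q$. The vector $(\zeta,\eta_1,\dots,\eta_d)$ has a smooth density, whose support and derivatives are bounded uniformly in $x$. Choose $i$ with $|y_i-x_i|\ge|x-y|/\sqrt d$, and integrate over $\eta_i$ first. Only the factor $a(f(y)/t)$ involves $\eta_i$. By the moment conditions, $a$ is the $d$th derivative of a bounded function. Integrating by parts $d$ times bounds this first integral by $C(\varrho_j/|x-y|)^d$, and it is also bounded by $C$. Next, the integral of $|a(f(x)/t)|$ over $\zeta$ is at most $Ct/w_j$. This proves \eqref{twopoint}.

Since $d>k$, summation over dyadic shells around $x$ bounds the $|\varpi|(dy)$-integral of the minimum in \eqref{twopoint} by $C(\varrho_j/t)^k$. Also $|\varpi|(Q)\le C(\ell_j/t)^k$. Therefore
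\[
\E_QZ_Q^2\le C\theta^2\,\frac t{w_j}\Big(\frac{\ell_j}{w_j}\Big)^k\Big(\frac{\ell_j}t\Big)^k=C\theta^2\Big(\frac{\ell_j}t\Big)^{2k}\Big(\frac t{w_j}\Big)^d=:\epsilon_j .
\]
If $P\in\cc Q_j$ and $j<J_0$, then $2P$ is a union of $4^d$ cubes of $\cc Q_{j+1}$. By Cauchy--Schwarz, $\E[Z_{2P}^2\mid\cc F_j]\le C\epsilon_{j+1}\le C\epsilon_j$. For $j=J_0$ the same bound follows from $|Z_{2P}|\le C\theta(\ell_j/t)^k$ and $w_j\asymp t$. Covering $\cc K$ by cubes of $\cc Q_0$ gives $\E Z^2\le C\epsilon_0$. As $\sum_j\epsilon_j\le C\Xi^2$, Lemma \ref{lem:signed} proves (a).

(b) Put $A_Q=\theta|\varpi|(Q\cap\{|f|\le t\})$ for $Q\in\cc Q_{J_0}$, and $A_Q=0$ at the other levels. For $-1\le j<J_0$, integration over the constant coefficient of the level $j+1$ cube containing $x$ gives $\PP(|f(x)|\le t\mid\cc F_j)\le Ct/w_{j+1}$, where $\cc F_{-1}$ is trivial. Thus, for $P\in\cc Q_j$ and $0\le j<J_0$,
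\[
\E\Big[\sum_{Q\subset P}A_Q\Bigm|\cc F_j\Big]\le C\theta\Big(\frac{\ell_j}t\Big)^k\frac t{w_j}.
\]
For $j=J_0$ this holds because $w_j\asymp t$. Likewise $\E\sum_QA_Q\le C\Xi'$. Now apply Lemma \ref{lem:pos}.
\end{proof}

\begin{prop}\label{prop:main}
Assume \eqref{cond} and $h\le c_0/2$. Put
\[
\Lambda^2=\sum_{j=0}^J\ell_j^{2k}(h/w_j)^d,\qquad\beta=b^2h^{1-2s}\Lambda .
\]
If $\beta\le c$, then $\mathrm{TV}\big(\PP_0,\int\PP_{\Omega,b}\,d\Pi\big)\le C\sqrt\beta$.
\end{prop}

\begin{proof}
\emph{Step 1: splitting the noise.} Let $t_i=2^ih$ for $0\le i\le I$, where $c_0/2<t_I\le c_0$. Fix an integer $p>s$, and let $G_i$ be a centered stationary Gaussian field with spectral density $t_i^{2s}(1+t_i^2|\omega|^2)^{-p}$. Up to a constant factor, its Cameron--Martin inner product is
\begin{equation}\label{CM}
\langle u,u'\rangle_i=t_i^{-2\nu}\cdot t_i^{-d}\int_{\R^d}u\,(1-t_i^2\Delta)^pu'\,dx .
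\end{equation}
Summing separately over $t_i|\omega|\le1$ and $t_i|\omega|>1$ shows that the sum of these spectral densities is at most $C(1+|\omega|^2)^{-s}$.

Let $\Sigma$ be the covariance matrix of $G+\tau\xi$ on $\cc D_n$. Restricting the spectral integral to $[-\pi n,\pi n]^d$ and using Parseval's identity gives $\Sigma\succeq(cn^{-2\nu}+\tau^2)\mathrm{Id}\succeq c\sigma^2\mathrm{Id}$, where $\sigma^2=n^dh^{2s}$. Averaging this with the preceding spectral bound, we see that the noise on $\cc D_n$ has the law of
\begin{equation}\label{noisesplit}
c\Big(\sigma\xi+\sum_{i=1}^I(G_i+\widetilde G_i)+G_I^*\Big)+\text{(an independent Gaussian vector)} .
\end{equation}
Here all terms are independent, $\widetilde G_i$ is a copy of $G_i$, and $G_I^*$ is a copy of $G_I$.

\emph{Step 2: splitting the signal.} Choose $\phi_0\in C_c^\infty(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\dots,d$. Set
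\[
\Phi(y)=\int_y^\infty\phi_0,\qquad a_0(y)=\one\{y\le0\}-\Phi(y),\qquad a(y)=\Phi(2y)-\Phi(y)=a_0(y)-a_0(2y).
\]
Integration by parts shows that $a_0$ and $a$ satisfy the conditions of Lemma \ref{lem:overlap}(a). Let $f_i=\rho+\sum_{j\le J:\,\ell_j\ge t_i}g_j$. Since $h\le\ell_J$, we have $f_0=\rho+g$. Telescoping $\Phi(f_i/t_i)$ gives, on $[0,1]^d$,
\[
\one_\Omega=u_0+\sum_{i=1}^I(u_i+\tilde u_i)+u^*,
\]
where
\[
u_0=a_0(f_0/h),\qquad u_i=a(f_i/t_i),\qquad\tilde u_i=\Phi(f_{i-1}/t_{i-1})-\Phi(f_i/t_{i-1}),\qquad u^*=\Phi(f_I/t_I).
\]
By \eqref{cond}, derivatives of $f_i$ of order $l\ge1$ are bounded by $C_lt_i^{1-l}$. So for $i\ge1$ the derivatives of $u_i$ of order $l\ge0$ are bounded by $C_lt_i^{-l}$, and $u_i$ is supported in $\{|f_i|\le t_i\}$. The function $u^*$ is supported in $\cc K$ and has bounded derivatives.

The function $\tilde u_i$ vanishes unless there is a level $j=j(i)\le J$ with $t_{i-1}\le\ell_j<t_i$. In that case $f_{i-1}=f_i+g_j$ and
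\[
\tilde u_i=\frac{g_j}{t_{i-1}}\int_0^1\Phi'\Big(\frac{f_i+yg_j}{t_{i-1}}\Big)dy .
\]
Thus $\tilde u_i$ is also supported in $\{|f_i|\le t_i\}$, and its derivatives of order $l\ge0$ are bounded by $C_l(w_j/\ell_j)t_i^{-l}$.

\emph{Step 3: a more informative experiment.} Suppose that we observe separately
\[
bu_0+c\sigma\xi\ \text{ on }\cc D_n,\qquad bu_i+cG_i,\qquad b\tilde u_i+c\widetilde G_i,\qquad bu^*+cG^*_I .
\]
By \eqref{noisesplit}, summing these on $\cc D_n$ and adding independent noise reproduces $X$, both for $b=0$ and for $b\ne0$. It therefore suffices to bound the total variation distance in this experiment. By the Cameron--Martin formula, the second moment under the null of the mixture likelihood ratio is
\[
\cc M=\E\exp\Big(\sum_{i=0}^IZ_i+\sum_{i=1}^I\widetilde Z_i+Z^*\Big).
\]
With primes denoting an independent draw from the prior, the terms are constant multiples of
\[
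b^2\sigma^{-2}\sum_{x\in\cc D_n}u_0(x)u_0'(x),\qquad b^2\langle u_i,u_i'\rangle_i,\qquad b^2\langle\tilde u_i,\tilde u_i'\rangle_i,\qquad b^2\langle u^*,u^{*\prime}\rangle_I .
\]
Since $\Lambda\ge(h/w_0)^{d/2}\ge h^{d/2}$ and $2s-1\ge d/2$, we have $|Z^*|\le Cb^2\le C\beta$.

Choose the weights $\lambda_i=c2^{-\nu i}$ and, for those $i$ for which $j(i)$ exists, $\tilde\lambda_i=c2^{-2(s-\alpha)(J-j(i))}$. Since $\alpha<s$ and $j(\cdot)$ is injective, their total is at most $1$ for a suitable constant. By H\"older's inequality, the bound $\cc M\le e^{C\beta}$ will follow from
\begin{equation}\label{goal}
\E e^{Z_i/\lambda_i}\le e^{C\beta},\qquad\E e^{\widetilde Z_i/\tilde\lambda_i}\le e^{C\beta}.
\end{equation}
This suffices, because the total variation distance is at most $\frac12\sqrt{\cc M-1}$.

\emph{Step 4: proof of \eqref{goal}.} Condition on the primed draw and write $t=t_i$. For $i\ge1$, formula \eqref{CM} gives
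\[
Z_i/\lambda_i=\theta\int a(f_i/t)\,d\varpi,\qquad\theta=Cb^2t^{-2\nu}/\lambda_i,\qquad d\varpi=c\,t^{-d}(1-t^2\Delta)^pu_i'\,dx .
\]
For $i=0$ the same formula holds with $a_0$ in place of $a$ and $\varpi=c(nh)^{-d}\sum_{x\in\cc D_n}u_0'(x)\delta_x$. In both cases $|\varpi|$ is carried by $\{|f_i'|\le t\}$ and gives bounded mass to each cube of side $t$. By (S), it meets the condition of Lemma \ref{lem:overlap} for a suitable constant $c$. Using $2s-1=2\nu+k$ and $k\ge d/2$, we find
\[
\Xi=\theta\,t^{d/2-k}h^{-d/2}\Lambda=\frac{C\beta}{\lambda_i}\Big(\frac ht\Big)^{2\nu+k-d/2}\le C\beta .
\]
Lemma \ref{lem:overlap}(a) proves the first bound in \eqref{goal}.

For the second, let $j=j(i)$, so that $t\asymp\ell_j$. By Step 2,
\[
\widetilde Z_i/\tilde\lambda_i\le\theta\,\varpi\{|f_i|\le t\},\qquad\theta=Cb^2t^{-2\nu}(w_j/\ell_j)^2/\tilde\lambda_i,
\]
where $\varpi$ is $ct^{-d}$ times Lebesgue measure on $\{|f_i'|\le t\}$. The weights were chosen so that $w_j^2\ell_j^{-2s}/\tilde\lambda_i=Ch^2\ell_J^{-2s}$. Therefore
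\[
\Xi'\le Cb^2\,\frac{w_j^2\ell_j^{-2s}}{\tilde\lambda_i}\sum_{l=0}^J\frac{\ell_l^k}{w_l}\le Cb^2h^{1-2s}\Big(\frac h{\ell_J}\Big)^{2s}\sum_{l=0}^J\ell_l^k\frac h{w_l}.
\]
Each term of the last sum equals $\ell_l^k(h/w_l)^{d/2}(w_l/h)^{d/2-1}$, which is at most $\Lambda h^{1-d/2}$. The second condition in \eqref{cond} now gives $\Xi'\le C\beta$, and Lemma \ref{lem:overlap}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We choose $\alpha$ and $J$ so that \eqref{cond} holds and $\|g\|_\gamma\le\kappa$. Proposition \ref{prop:main} then gives the conclusion for $b^2\le ch^{2\nu+k}/\Lambda$. Below, $c_2$ is a small constant. Note that $\gamma_c\le d/2<s$, and that $J\le C\log\frac1h$ in every case. Also, if $\ell_J\asymp h^{1/\upsilon}$ for some $\upsilon>2d/(d+2)$, then the second condition in \eqref{cond} holds for small $h$, because $d(1-1/\upsilon)>d/2-1$. Finally $\gamma_c\ge2d/(d+2)$, with strict inequality when $d\ge3$.

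\emph{Case $\gamma>\gamma_c$.} Take $\gamma_c<\alpha<\min(\gamma,s)$, and let $J$ be the largest integer with $h\ell_J^{-\gamma}\le c_2$. Then $\ell_J\asymp h^{1/\gamma}$ and $\sum_jw_j\ell_j^{-\gamma}\le Cc_2$. This gives the first condition in \eqref{cond} and $\|g\|_\gamma\le\kappa$. Moreover
\[
\Lambda^2=\ell_J^{2k}\sum_j2^{(2k-\alpha d)(J-j)}\asymp h^{2k/\gamma}.
\]

\emph{Case $d\ge3$, $\gamma\le\gamma_c$.} If $\gamma<\gamma_c$, take $\max(\gamma,\frac{2d}{d+2})<\alpha<\gamma_c$. If $\gamma=\gamma_c$, take $\alpha=\gamma_c$. In both cases $1<\alpha<2$. Let $J$ be the largest integer with $w_0\le c_2$, so that $\ell_J\asymp h^{1/\alpha}$. We have $\sum_jw_j/\ell_j\le Cc_2$ and
\[
|\nabla g(x)-\nabla g(y)|\le Cw_0\sum_j\ell_j^{\alpha-1}\min\{1,|x-y|/\ell_j\}\le Cc_2|x-y|^{\alpha-1}.
\]
Hence $\|g\|_\gamma\le\kappa$. Here $\Lambda^2=(h/w_0)^d\sum_j2^{-(2k-\alpha d)j}$, which is of order $h^d$ if $\gamma<\gamma_c$, and of order $h^d\log\frac1h$ if $\gamma=\gamma_c$.

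\emph{Case $d=2$, $\gamma=1$.} Take $\alpha=1$, and let $J$ be the largest integer with $(J+1)2^Jh\le c_2$. Then $\sum_jw_j/\ell_j\le c_2$ and $\ell_J/h\ge J+1$. So \eqref{cond} holds and $\|g\|_1\le\kappa$. Here $\Lambda^2=(J+1)4^{-J}\asymp h^2(\log\frac1h)^3$.

In each case $h^{2\nu+k}/\Lambda\asymp\psi_\gamma(h)^2/\cc L_\gamma^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The upper bounds are given by Theorem \ref{thm:power}. For the lower bounds, apply Theorem \ref{thm:lower} with $\varepsilon<1-\delta$ and a small $\kappa$. If $\rho(x)=x_d-1/2$ near $[0,1]^d$, then $\cc P_\gamma(\rho,\kappa)\subset\cc S_\gamma$ by the implicit function theorem, and $\cc P_1(\rho,\kappa)\subset\cc A$. This proves (a) and (c).

For (b), let $x^0$ be the center of the unit cube. Take $\rho(x)=|x-x^0|^2-1/16$ for $|x-x^0|\le1/3$, and $\rho>0$ elsewhere. If $\|g\|_2\le\kappa$, then $\rho+g$ is convex on this ball and positive outside it. So $\cc P_2(\rho,\kappa)\subset\cc V$. Finally, $2>\gamma_c$.
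\end{proof}

\subsection{Proof for Section \ref{sec:loc}}\label{app:loc}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
(a) Apply Theorem \ref{thm:lower} with a small $\kappa$ to functions $\rho$ that equal $x_d-1/3$ and $x_d-2/3$ near the unit cube. This gives two priors on $\cc B_\gamma$ whose mixtures are within $2\varepsilon$ in total variation. Any set from the first prior differs from any set from the second by volume at least $1/6$. An estimator with error below $1/12$ therefore identifies the prior, and the two error probabilities sum to at least $1-2\varepsilon$.

(b) Take $q=\lceil nh\rceil$ and $M\ge s$. Cover $[0,1]^k$ by at most $h^{-k}$ subcubes $F$ of side $\ell=h^{1/\gamma}(\log\frac1h)^{1/k}$. On $F$, a function in $\cc H_\gamma$ is its Taylor polynomial plus a remainder. After rescaling $F$ to the unit cube, the remainder has $\|\cdot\|_\gamma$-norm at most $C\ell^\gamma$. The unit ball of this norm has $\epsilon$-entropy at most $C\epsilon^{-k/\gamma}$ in the sup norm \cite{KoT}. So the admissible functions $g$ have an $\bar h$-net $\cc N_F$ on $F$, made of admissible functions, with
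\[
\log|\cc N_F|\le C\log\tfrac1h+C(\ell^\gamma/h)^{k/\gamma}\le C\log\tfrac1h .
\]
Let $\cc Y$ be the set of $y\in\Z^k$ whose cell lies in $F$, so that $|\cc Y|\asymp(\ell/h)^k$. On $F$, let $\widehat g$ be an element $f\in\cc N_F$ that maximizes the absolute value of
\[
U(f)=\sum_{y\in\cc Y}W_d\big(y,\lfloor f(\bar hy)/\bar h-H/2\rfloor\big).
\]
By Lemma \ref{lem:var}, with probability at least $1-h$ the noise parts of all these sums, over all $F$, are at most $Ch^\nu(|\cc Y|\log\frac1h)^{1/2}$ in absolute value. This is at most $|b||\cc Y|/4$ when $|b|\ge C\psi_\gamma(h)$.

For a net element within $\bar h$ of $g$ all the points straddle, so its signal part has absolute value $|b||\cc Y|$. The signal part of $U(\widehat g)$ therefore has absolute value at least $|b||\cc Y|/2$. Each of its terms is bounded by $2^M|b|$, and vanishes unless $|\widehat g-g|\le Ch$ on the corresponding cell. Thus $|\widehat g-g|\le Ch$ on a subset of $F$ of volume at least $c\ell^k$.

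On $F$, the function $\widehat g-g$ is within $C\ell^\gamma$ of a polynomial of degree less than $\gamma$. By the Remez inequality \cite{BG}, the supremum over a cube of the absolute value of a polynomial of bounded degree is at most a constant times its supremum over any subset of relative volume at least $c$. Hence $\sup_F|\widehat g-g|\le C(h+\ell^\gamma)$, as required.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{lem}\label{lem:var}
Suppose that the upper bound in Assumption \ref{assu} holds, $M\ge s$ and $q\asymp nh$. For every finitely supported family $(v_z)$,
\[
\var\sum_zv_zW_i(z)\le Ch^{2\nu}\sum_zv_z^2 .
\]
\end{lem}

\begin{proof}
Put $\hat v(\lambda)=\sum_zv_ze^{\mathrm i\lambda\cdot z}$. Averaging over a cell is a Fourier multiplier of modulus at most $1$. Substituting $\lambda=\bar h\omega$ and periodizing, we bound the contribution of $G$ by
\[
C_K\bar h^{2\nu}\int_{[-\pi,\pi]^d}|\hat v(\lambda)|^2\,|1-e^{\mathrm iH\lambda_i}|^{2M}\sum_{l\in\Z^d}|\lambda+2\pi l|^{-2s}\,d\lambda .
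\]
The factor multiplying $|\hat v|^2$ is bounded: the sum over $l\ne0$ is bounded because $2s>d$, and the term $l=0$ is controlled because $M\ge s$. Parseval's identity finishes this part. The nugget contributes at most $4^M\tau^2q^{-d}\sum_zv_z^2$, and $\tau^2q^{-d}\le Ch^{2\nu}$ by \eqref{defs}.
\end{proof}

The next lemma is a small-ball estimate of the kind studied in \cite{CW}. We prove it by the usual Gaussian rotation, which gives explicit constants.

\begin{lem}\label{lem:ratio}
Let $T=\max_a|\mathsf q_a(Y)|$, where $Y$ is a centered Gaussian vector and the $\mathsf q_a$ are finitely many quadratic forms. If $T_1,\dots,T_l$ each have the law of $T$, with arbitrary dependence, then
\[
\PP\big(\max_uT_u>\Theta\min_uT_u\big)\le4l\,\Theta^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $T'$ be an independent copy of $T$. We show that $\PP(T<\epsilon T')\le2\sqrt\epsilon$, and we may assume $\epsilon\le1/4$. Let $Y'$ be an independent copy of $Y$, let $\theta$ be an independent uniform angle, and put $Y_\theta=Y\cos\theta+Y'\sin\theta$. The pair $(Y_\theta,Y_{\theta+\pi/2})$ has the law of $(Y,Y')$. Given $Y$ and $Y'$, we can write $\mathsf q_a(Y_\theta)=\alpha_a+\beta_a\cos(2\theta-\theta_a)$. For the index $a$ that maximizes $|\alpha_a|+|\beta_a|$, the event in question implies
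\[
|\alpha_a+\beta_a\cos(2\theta-\theta_a)|<\epsilon(|\alpha_a|+|\beta_a|).
\]
This is impossible if $|\alpha_a|\ge3|\beta_a|$. Otherwise it confines the cosine to an interval of length $8\epsilon$, which has probability at most $\pi^{-1}\arccos(1-8\epsilon)\le2\sqrt\epsilon$.

Now take $T'$ independent of $T_1,\dots,T_l$. The event in the lemma implies that $T'<\Theta^{-1/2}T_u$ or $T_u<\Theta^{-1/2}T'$ for some $u$. A union bound completes the proof.
\end{proof}

In the last two lemmas, $\eta_Q$ are independent random vectors indexed by $Q\in\cc Q_0\cup\dots\cup\cc Q_{J_0}$. The $\sigma$-field $\cc F_j$ is generated by the levels at most $j$, and $\cc F_{-1}$ is trivial. The first proof uses Janson's coloring argument \cite{Janson} at each level.

\begin{lem}\label{lem:pos}
Let $A_Q\ge0$ be bounded random variables, finitely many of them nonzero, and let $A=\sum_QA_Q$. Suppose that $A_Q$ depends only on those $\eta_{Q'}$ for which $Q'$ is at least as large as $Q$ and $2Q'\cap2Q\ne\emptyset$. Suppose also that
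\[
\E\Big[\sum_{Q\subset P}A_Q\Bigm|\cc F_j\Big]\le\epsilon_j\quad\text{for all }j\text{ and }P\in\cc Q_j,\qquad4\cdot3^d\sum_j\epsilon_j\le1 .
\]
Then $\E e^A\le e^{2\E A}$.
\end{lem}

\begin{proof}
Put $N_j=\E[A\mid\cc F_j]$. This is a nonnegative $\cc F_{j-1}$-measurable variable plus $\sum_{P\in\cc Q_j}Y_P$, where $Y_P=\E[\sum_{Q\subset P}A_Q\mid\cc F_j]\in[0,\epsilon_j]$. At level $j$, the variable $Y_P$ involves only $P$ and the cubes that touch it. Color $\cc Q_j$ periodically with $\chi=3^d$ colors. Given $\cc F_{j-1}$, the $Y_P$ of one color are independent.

For $0<\lambda\le2$ and $0\le y\le\epsilon_j$ we have $e^{\chi\lambda y}\le1+\chi\lambda(1+\chi\lambda\epsilon_j)y$. H\"older's inequality over the colors then gives
\[
\E[e^{\lambda N_j}\mid\cc F_{j-1}]\le\exp\{(\lambda+4\chi\epsilon_j)N_{j-1}\}.
\]
Iterate this from $N_{J_0}=A$ and $\lambda=1$ down to $N_{-1}=\E A$. The coefficient never exceeds $2$.
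\end{proof}

\begin{lem}\label{lem:signed}
Let $\varpi$ be a finite signed measure with compact support. Let $Y(x)$ be a bounded measurable random function such that $Y(x)$ depends only on the $\eta_Q$ with $x\in2Q$. Put $Z_B=\int_BY\,d\varpi$ and $Z=Z_{\R^d}$. Suppose that
\[
\E[Z_{2P}^2\mid\cc F_j]\le\epsilon_j\quad\text{for all }j\text{ and }P\in\cc Q_j,\qquad80\cdot3^d\sum_j\epsilon_j\le1 .
\]
Then $\E e^Z\le\exp(\E Z+4\var Z)$.
\end{lem}

\begin{proof}
Only finitely many $\eta_Q$ affect $Z$. Reveal them one at a time, in order of increasing level. Let $D_Q$ be the Doob martingale difference of $Z$ at $Q$, and let $A_Q$ be the conditional expectation of $D_Q^2$ given the earlier variables. If $B\supset2Q$, then $Z-Z_B$ does not depend on $\eta_Q$, so $D_Q$ is also the martingale difference of $Z_B$ at $Q$.

Taking $B=2Q$ shows that $A_Q$ has the dependence required in Lemma \ref{lem:pos}. It also shows that $|D_Q|\le2\sqrt{\epsilon_j}\le1/2$ for $Q\in\cc Q_j$, since $|\E[Z_{2Q}\mid\cc F_j]|\le\sqrt{\epsilon_j}$. Next take $P\in\cc Q_j$ and $B=2P$, which contains $2Q$ for every $Q\subset P$. Orthogonality of martingale differences gives
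\[
\E\Big[\sum_{Q\subset P}A_Q\Bigm|\cc F_j\Big]\le4\epsilon_j+\var(Z_{2P}\mid\cc F_j)\le5\epsilon_j .
\]
Let $A=\sum_QA_Q$, so that $\E A=\var Z$. Lemma \ref{lem:pos}, applied to the variables $4A_Q$, yields $\E e^{4A}\le e^{8\var Z}$.

Since $e^y\le1+y+y^2$ for $|y|\le1$, the partial products of $\exp(2D_Q-4A_Q)$ form a supermartingale. By Cauchy--Schwarz,
\[
\E e^{Z-\E Z}\le\big(\E e^{2(Z-\E Z)-4A}\big)^{1/2}\big(\E e^{4A}\big)^{1/2}\le e^{4\var Z}.\qedhere
\]
\end{proof}

\end{document}
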